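\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathbb W}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\tL}{\tilde L}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{\bf Entropy-Cost Inequalities for Singular McKean-Vlasov SDEs via Square Roots of Heat Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the entropy-cost inequality and the $k*$-distance estimate of Huang, Ren and Wang for McKean-Vlasov SDEs with singular interactions. Both come from a single gradient bound for the square root of a heat kernel, which follows from Gaussian estimates by finitely many applications of H\"older's inequality. The proof needs no Zvonkin transform, Bismut formula or bi-coupling, and it removes both the Sobolev condition on the noise coefficient and the restriction $k>d/2$. The original statement is false in two special situations (Examples 2.1 and 2.2), for which we prove corrected versions.
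\end{abstract}

\section{Introduction}

Write $\mathscr P$ for the probability measures on $\R^d$ and $\mathscr L_\xi$ for the law of a random variable $\xi$. We study the McKean-Vlasov SDE
\begin{equation}\label{E}
\mathrm dX_t=b_t(X_t,\mathscr L_{X_t})\dd t+\sigma_t(X_t)\dd W_t
\end{equation}
on $\R^d$, with measurable coefficients and an $m$-dimensional Brownian motion $W$. The drift has the form
\[
b=b^{(0)}+b^{(1)}+\sum_{i=2}^{l_0}b^{(i)},
\]
where $b^{(0)}$ is a singular interaction, $b^{(1)}$ is Lipschitz in space, and the other terms are locally integrable. The model case is $b^{(0)}(x,\mu)=\int{\bf K}(x,y)\mu(\mathrm dy)$ with a Coulomb, Riesz or Biot-Savart kernel ${\bf K}$.

We use the framework of Huang, Ren and Wang \cite{HRW}. Let $\mathscr B_b$ be the bounded Borel functions on $\R^d$. For $k\in[1,\infty]$ and a finite signed measure $\mu$, put
\[
\|f\|_{\tL^k}:=\sup_{x}\|1_{B(x,1)}f\|_{L^k},\qquad
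\|\mu\|_{k*}:=\sup\big\{|\mu(f)|:\ f\in\mathscr B_b,\ \|f\|_{\tL^k}\le1\big\},
\]
where $\|\cdot\|_{\tL^\infty}$ is the supremum norm. Set $\mathscr P_{k*}:=\{\mu\in\mathscr P:\|\mu\|_{k*}<\infty\}$. If $|{\bf K}(x,y)|\le c|x-y|^{-r}$ with $0<rk<d$, then the model drift is Lipschitz in $\mu$ for $\|\cdot\|_{k*}$. Throughout, we fix $1\le k\le p\le\infty$ such that
\[
\eta:=\frac d2\Big(\frac1k-\frac1p\Big)<\frac12,\qquad\text{and we put}\quad\theta:=\frac12-\eta .
\]
Let $\mathscr C_{p,k}^T$ consist of the weakly continuous paths $\mu:[0,T]\to\mathscr P$ with $\sup_{0<t\le T}t^\eta\|\mu_t\|_{k*}<\infty$.

\begin{defn}
A weak solution $X$ of \eqref{E} on $[0,t]$ is a \emph{$\mathscr C_{p,k}$-solution up to time $t$} if $\gamma:=\mathscr L_{X_0}\in\mathscr P_{p*}$, its marginals $P_s^*\gamma:=\mathscr L_{X_s}$ form a path in $\mathscr C_{p,k}^t$, and
$\E\big[\int_0^t|b_s(X_s,\mathscr L_{X_s})|\dd s\,\big|\,X_0\big]<\infty$ a.s.
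\end{defn}

This includes the solutions of \cite{HRW} at every time before their life time. Our estimates hold for any two solutions, so the well-posedness theorem of \cite{HRW} is neither used nor reproved.

The main result of \cite{HRW}, Theorem 2.3 there, bounds the $k*$-distance and the relative entropy between $P_t^*\gamma$ and $P_t^*\tg$ by Wasserstein distances between $\gamma$ and $\tg$. The difficulty is that the resulting bound on the difference of the two drifts is not square integrable at time $0$, so Girsanov's theorem does not give the entropy estimate. In \cite{HRW} this is resolved by the bi-coupling method of Ren and Wang \cite{RW}. That route needs a pathwise stability estimate, a Bismut formula and a log-Harnack inequality for singular SDEs, which are obtained from iterated Zvonkin transforms, maximal functions and a stochastic Gronwall lemma. The later papers \cite{HRW2,WWY}, on distributional and density dependent drifts, build on the same linear theory.

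We work with transition operators instead. Let $P_{s,t}$ be the transition operator of \eqref{E} with frozen marginals, and let $G_{s,t}$ be a suitable Gaussian operator. We show in Lemma \ref{root} that the usual Gaussian bounds improve themselves to
\begin{equation}\label{key}
\big|\nabla\sqrt{P_{s,t}f}\big|\lesssim(t-s)^{-1/2}\sqrt{G_{s,t}f},\qquad f\ge0 .
\end{equation}
Integrating \eqref{key} in space compares two starting points, and integrating it in time compares two drifts. In the second comparison the drift difference enters to the \emph{first} power, so the difficulty at time $0$ does not arise. Since entropy is controlled by differences of square roots, both estimates of \cite{HRW} follow.

Apart from textbook stochastic calculus, the only result we import is the heat kernel estimate of Menozzi, Pesce and Zhang \cite{MPZ} for a Lipschitz drift, which \cite{HRW} also uses. Several ideas are borrowed. The Gronwall scheme for the $k*$-distance and the reduction to a short initial time interval come from \cite{HRW}, and inequality \eqref{tri} comes from \cite{RW}. Perturbation of Gaussian bounds by a singular drift and chaining for the lower bound are classical, see \cite{Z,CHXZ,FS}. Bounding entropy by a weighted Hellinger distance is standard in statistics, see \cite{WS}. Estimate \eqref{key} is related to Sheu's logarithmic gradient bound \cite{S} for more regular coefficients, and bounds of that type are used in \cite{LZ} to compare kernels with different bounded drifts. We do not know an earlier source for the proof of \eqref{key} given here.

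Section 2 states the theorem and compares it with that of \cite{HRW}. Section 3 derives it from a proposition on linear SDEs, which is proved in Section 4.

\section{Main result and examples}

As in \cite{XXZZ,HRW}, for a function $f$ on $[0,T]\times\R^d$ let
\[
\|f\|_{\tL^{p'}_{q'}(T)}:=\sup_x\Big(\int_0^T\|1_{B(x,1)}f_t\|_{L^{p'}}^{q'}\dd t\Big)^{1/q'}.
\]
We assume that for every $T>0$ there are $K>0$, $\alpha\in(0,1]$ and $p_i,q_i\in(2,\infty)$ with $\frac d{p_i}+\frac2{q_i}<1$ $(2\le i\le l_0)$ such that the following two conditions hold.

\begin{enumerate}
\item[$(H_1)$] With $a:=\sigma\sigma^*$, for all $t\le T$, $x,y\in\R^d$ and $\nu,\tilde\nu\in\mathscr P_{k*}$,
\begin{gather}
\|a_t(x)\|+\|a_t(x)^{-1}\|\le K,\qquad \|a_t(x)-a_t(y)\|\le K|x-y|^\alpha,\label{a}\\
|b_t^{(0)}(x,\nu)|\le K\|\nu\|_{k*},\qquad |b_t(x,\nu)-b_t(x,\tilde\nu)|\le K\|\nu-\tilde\nu\|_{k*},\notag\\
b_t^{(1)}(0,\nu)=0,\qquad |b_t^{(1)}(x,\nu)-b_t^{(1)}(y,\nu)|\le K|x-y|.\notag
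\end{gather}
\item[$(H_2)$] For $\mu\in\mathscr C_{p,k}^T$, let $\psi^\mu_t$ be the flow of the vector field $b_t^{(1)}(\cdot,\mu_t)$, with $\psi_0^\mu=\mathrm{id}$. Then $(t,x)\mapsto b_t^{(i)}(\psi_t^\mu(x),\mu_t)$ has $\tL_{q_i}^{p_i}(T)$-norm at most $K$ for $2\le i\le l_0$.
\end{enumerate}

Let $\W_q$ be the $L^q$-Wasserstein distance. Let $\Ent(\mu|\nu):=\mu(\log\frac{\mathrm d\mu}{\mathrm d\nu})$ if $\mu\ll\nu$, and $\Ent(\mu|\nu):=\infty$ otherwise. For two solutions with initial laws $\gamma,\tg$ and an increasing function $\beta$, set
\begin{gather*}
A:=\|\gamma\|_{p*}+\|\tg\|_{p*},\qquad
\kappa_t(\gamma):=\|\gamma\|_{p*}\vee\sup_{0<s\le t}s^\eta\|P_s^*\gamma\|_{k*},\\
s_t(\gamma):=t\wedge\kappa_t(\gamma)^{-1/\theta},\qquad
K_{t,\beta}:=\exp\Big[\beta_t\,\e^{\beta_tt(\kappa_t(\gamma)^{1/\theta}+\kappa_t(\tg)^{1/\theta})}\Big].
\end{gather*}

\begin{thm}\label{T}
Assume $(H_1)$ and $(H_2)$, and let $q\in[1,\infty)$ satisfy
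\[
\hat\eta:=\frac d2\Big(\frac1k-\frac{q-1}{pq}\Big)<\frac12 .
\]
There is an increasing function $\beta:(0,\infty)\to(0,\infty)$ such that the following hold for every $t>0$ and any two $\mathscr C_{p,k}$-solutions up to time $t$, with initial laws $\gamma$ and $\tg$.
\begin{enumerate}
\item[$(1)$] The $k*$-distance satisfies
\begin{equation}\label{T1}
\|P_t^*\gamma-P_t^*\tg\|_{k*}\le A^{\frac{q-1}q}K_{t,\beta}\,t^{-\frac12-\hat\eta}\,\W_q(\gamma,\tg).
\end{equation}
\item[$(2)$] The relative entropy satisfies
\begin{equation}\label{T2}
\Ent(P_t^*\gamma|P_t^*\tg)\le\frac{\beta_t\W_2(\gamma,\tg)^2}{s_t(\gamma)}
+A^{\frac{2(q-1)}q}K_{t,\beta}^2\frac{\W_q(\gamma,\tg)^2}{t^{2\hat\eta}}.
\end{equation}
\item[$(3)$] If $k>d$, which is automatic when $p=\infty$, then $K_{t,\beta}$ may be replaced by $\beta_t$ and $s_t(\gamma)$ by $t$. In this case also
\begin{equation}\label{T3}
\Ent(P_t^*\gamma|P_t^*\tg)\le\frac{\beta_t}t\W_2(\gamma,\tg)^2 .
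\end{equation}
If $b^{(0)}=0$, then for any $k$ we have $\kappa_t(\gamma)\le\beta_t\|\gamma\|_{p*}$, and $s_t(\gamma)$ may be replaced by $t$.
\end{enumerate}
\end{thm}

\paragraph{Remark 2.1.}
Theorem 2.3 of \cite{HRW} has the same conditions $\eta,\hat\eta<\frac12$. It assumes in addition a local integrability condition on $\nabla a$, and that $k>\frac d2$. The latter excludes the Coulomb kernel for $d\ge3$, where one needs $k<\frac d{d-1}$. With $\bar\eta:=\hat\eta\vee(\frac d{2k}-\frac12)$, its conclusions are \eqref{T1} with $\bar\eta$ in place of $\hat\eta$, and
\[
\Ent(P_t^*\gamma|P_t^*\tg)\le\beta_tA^{\frac{2(q-1)}q}
\bigg(\frac{\W_2(\gamma,\tg)^2}{s_t'(\gamma)}+\frac{K_{t,\beta}^2\W_q(\gamma,\tg)^2}{[s_t'(\gamma)\wedge s_t'(\tg)]^{2\bar\eta}}\bigg),
\]
where $s_t':=t\wedge\kappa_t^{-1/\theta'}$ and $0<\theta'<\theta$. Both follow from Theorem \ref{T} after enlarging $\beta$, because
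\[
0\le\hat\eta\le\bar\eta,\qquad s_t'\le t,\qquad s_t'\le(1\vee t)s_t,\qquad A\ge|B(0,1)|^{-1/p}.
\]
The special forms stated there for $p=\infty$, and for $b^{(0)}=0$ with $k>d$, follow from (3).

\paragraph{Remark 2.2.}
We depart from the printed statement in two places, because it is false there.
\begin{enumerate}
\item[(1)] When $b^{(0)}=0$, \cite{HRW} sets $\kappa_t:=0$, so that $K_{t,\beta}$ does not depend on the initial laws. By (3) this is correct for $k>d$. Example 2.1 shows that it fails for every $k\le d$.
\item[(2)] In \cite{HRW}, condition $(H_2)$ is written with $x$ in place of $\psi_t^\mu(x)$. Since $\psi_t^\mu$ is uniformly bi-Lipschitz, that version implies $(H_2)$ when $b^{(1)}$ is bounded. For the same reason, $(H_2)$ holds whenever $\int_0^T\|b^{(i)}_t(\cdot,\mu_t)\|_{\tL^{p_i}}^{q_i}\dd t$ is bounded in $\mu$. This follows from the condition of \cite{HRW} when the $b^{(i)}$, $i\ge2$, do not depend explicitly on $t$ (take constant paths $\mu$). For unbounded $b^{(1)}$ together with time dependent $b^{(i)}$, Example 2.2 shows that the flow cannot be omitted.
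\end{enumerate}

\paragraph{Example 2.1.}
Let $k\le d$, with any admissible $p,q$ (for instance $p=k=d$, $q=2$). Take $\sigma=I$, $M:=3^{1+d/2}d$ and
\[
b_t(x,\mu)=b_t^{(2)}(x,\mu):=\tanh\big(M\mu(f_t)\big)e_1,\qquad f_t(x):=t^{-\frac12-\frac d{2k}}x_1\e^{-|x|^2/(2t)} .
\]
The drift is bounded and $\|f_t\|_{L^k}$ does not depend on $t$, so the conditions of \cite{HRW} on the coefficients hold with $b^{(0)}=0$. For $\eps\in(0,1)$ let $\gamma_z:=N(ze_1,\eps I)$. Then $\|\gamma_z\|_{p*}\le C\eps^{-d/2}$ and $\W_q(\gamma_z,\gamma_0)=\W_2(\gamma_z,\gamma_0)=|z|$. A Gaussian integration gives $P_t^*\gamma_z=N(m_te_1,(\eps+t)I)$, where $m_0=z$ and
\[
m_t'=\tanh\Big(Mc_tm_t\e^{-m_t^2/(2\eps+4t)}\Big),\qquad
c_t:=t^{-\frac12-\frac d{2k}}\Big(\frac t{\eps+2t}\Big)^{1+\frac d2}.
\]
For $z=0$ we have $m\equiv0$. Since $Mc_t\ge d/t$ on $[\eps,1]$,
\[
\lim_{z\to0}\frac{m_1}z=\exp\Big(M\int_0^1c_t\dd t\Big)\ge\eps^{-d}.
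\]
At $t=1$ the entropy is $m_1^2/(2+2\eps)$, and the $k*$-distance is at least $C^{-1}(|m_1|\wedge1)$. So either estimate with $\kappa_t=0$ would bound the above limit by $C\eps^{-d/2}$, which is false for small $\eps$.

\paragraph{Example 2.2.}
Let $d=1$, $\sigma=1$, $k=p=\infty$, $b^{(0)}=0$, $b^{(1)}(x)=x$ and
\[
b_t^{(2)}(x):=\sum_{n\ge1}n\,\mathrm{sgn}(x-10^n\e^t)\,1_{\{|x-10^n\e^t|\le9n\}} .
\]
The terms have disjoint supports, and the $n$-th one meets a fixed unit ball for a time at most $20n10^{-n}$. Hence $b^{(2)}\in\tL_4^4(T)$, and all assumptions of \cite{HRW} hold. While $|Y_t|\le9n$, the process $Y_t:=X_t-10^n\e^t$ solves $\mathrm dY_t=(Y_t+n\,\mathrm{sgn}\,Y_t)\dd t+\mathrm dW_t$. Let $Y_0=n^{-1/2}$. The event
\[
\{-n^{-1/2}-nt<W_t\le n\ \text{ for all }t\le1\}
\]
has probability tending to $1$, and on it $0<Y_t\le3n\e<9n$ for all $t\le1$. Symmetrically, $Y_0=-n^{-1/2}$ gives $Y_1<0$ with probability tending to $1$. Thus the initial points $10^n\pm n^{-1/2}$ approach each other while the total variation distance at time $1$ tends to $2$. So \eqref{T1} fails, and by Pinsker's inequality so does \eqref{T3}.

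\section{Proof of Theorem \ref{T}}

Fix $T>0$. Freezing the marginals in \eqref{E} gives a linear SDE
\begin{equation}\label{L}
\mathrm dX_t=(v_t+h_t)(X_t)\dd t+\sigma_t(X_t)\dd W_t,\qquad t\le T,
\end{equation}
which we consider under the following condition, where $\kappa\ge0$.
\begin{enumerate}
\item[$(C_\kappa)$] \eqref{a} holds, and $v_t$ is $K$-Lipschitz with $v_t(0)=0$. With $\psi_t$ the flow of $v$ and $\psi_0=\mathrm{id}$,
\[
|h_t|\le\kappa t^{-\eta}+\sum_{i=2}^{l_0}h_t^i\quad\text{for some }h^i\ge0\text{ with }\ \big\|(h_t^i\circ\psi_t)_{t\le T}\big\|_{\tL_{q_i}^{p_i}(T)}\le K .
\]
\end{enumerate}
A \emph{solution from $(s,x)$} is a weak solution on an interval $[s,t]$ with $X_s=x$ and $\E\int_s^t|h_r(X_r)|\dd r<\infty$. The maps $\psi_t$ and $\phi_t:=\psi_t^{-1}$ are $\e^{KT}$-Lipschitz. We define
\[
G_{s,t}^\lambda(x,y):=(t-s)^{-\frac d2}\exp\Big[-\frac{|\phi_s(x)-\phi_t(y)|^2}{\lambda(t-s)}\Big],\qquad
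G_{s,t}^\lambda f(x):=\int G_{s,t}^\lambda(x,y)f(y)\dd y,
\]
and omit the index $s$ when $s=0$. Constants $C$ may change from line to line. They depend on $T,d,K,l_0$, the exponents and the Gaussian parameters, but never on $\kappa$ or on the solutions.

The next result is proved in Section 4.

\begin{prp}\label{P}
Under $(C_\kappa)$, \eqref{L} has a solution $X_{s,\cdot}^x$ on $[s,T]$ from every $(s,x)$. The operators $P_{s,t}f(x):=\E f(X_{s,t}^x)$ do not depend on the choice of solution, and $P_{s,r}P_{r,t}=P_{s,t}$. There are $c,\lambda\ge1$, independent of $\kappa$, such that the following hold with $\Lambda_t:=c\,\e^{ct\kappa^{1/\theta}}$, for $0\le s<t\le T$ and $0\le f\in\mathscr B_b$.
\begin{enumerate}
\item[$(1)$] We have
\begin{equation}\label{G}
\Lambda_t^{-1}G_{s,t}^{1/\lambda}f\le P_{s,t}f\le\Lambda_tG_{s,t}^\lambda f,\qquad
|\nabla P_{s,t}f|\le\Lambda_t(t-s)^{-\frac12}G_{s,t}^\lambda f .
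\end{equation}
If $\tilde h$ also satisfies $(C_\kappa)$, with the same $v$ and $\sigma$, then its operators $\tilde P$ satisfy
\begin{equation}\label{DH}
\tilde P_tf=P_tf+\int_0^t\tilde P_r\langle\tilde h_r-h_r,\nabla P_{r,t}f\rangle\dd r .
\end{equation}
\item[$(2)$] For all $x,y\in\R^d$,
\begin{equation}\label{SX}
\Big|\sqrt{P_tf(x)}-\sqrt{P_tf(y)}\Big|^2\le\Lambda_t\frac{|x-y|^2}t\big(G_t^\lambda f(x)+G_t^\lambda f(y)\big).
\end{equation}
\item[$(3)$] If $\tilde h$ is as in $(1)$ and $\sup_x|\tilde h_r(x)-h_r(x)|\le\delta_r$, then
\begin{equation}\label{SB}
\Big|\sqrt{\tilde P_tf}-\sqrt{P_tf}\Big|^2\le\Lambda_t\Big(\int_0^t\frac{\delta_r\dd r}{\sqrt{t-r}}\Big)^2G_t^\lambda f .
\end{equation}
\end{enumerate}
\end{prp}

We also need three elementary facts. The second is the singular Gronwall lemma of \cite[Section 7.1]{H}, and \eqref{tri} is \cite[Lemma 2.1]{RW}.

\begin{lem}\label{EL}
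\begin{enumerate}
\item[$(1)$] For $k\le l\le\infty$, we have $\|G_{s,t}^\lambda f\|_{\tL^l}\le C(t-s)^{-\frac d2(\frac1k-\frac1l)}\|f\|_{\tL^k}$.
\item[$(2)$] Let $\zeta\in[0,1)$. If $D\ge0$ is integrable and $D_r\le B_0r^{-\zeta}+B\int_0^r(r-s)^{\theta-1}D_s\dd s$ on $(0,t]$, then $D_r\le CB_0r^{-\zeta}\exp(CB^{1/\theta}r)$ on $(0,t]$.
\item[$(3)$] For $\eps\in(0,1]$ and positive probability densities $f_1,f_2,f_3$, put $R(f_1|f_2):=\log\int f_1^{1+\eps}f_2^{-\eps}$. Then
\begin{gather}
\e^{R(f_1|f_2)}\le1+9\int\big(\sqrt{f_1}-\sqrt{f_2}\big)^2\Big(1\vee\frac{f_1}{f_2}\Big)^\eps,\label{hel}\\
\eps\,\Ent(f_1|f_3)\le(1+\eps)\Ent(f_1|f_2)+R(f_2|f_3).\label{tri}
\end{gather}
In particular, taking $f_2=f_1$ in \eqref{tri} gives $\eps\,\Ent\le R$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Bi-Lipschitz changes of variables preserve the $\tL^l$-norms up to constants, so we may take $\phi=\mathrm{id}$. Then $G^\lambda_{s,t}$ is convolution with a Gaussian $g$. Let $1+\frac1l=\frac1k+\frac1n$. For a unit lattice cube $S$, Young's inequality gives $\|(g1_S)*f\|_{\tL^l}\le C\|g1_S\|_{L^n}\|f\|_{\tL^k}$. Finally, $\sum_S\|g1_S\|_{L^n}\le C(t-s)^{-\frac d2(1-\frac1n)}$.

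(2) Iteration gives $D_r\le B_0r^{-\zeta}\Gamma(1-\zeta)\sum_{n\ge0}(B\Gamma(\theta)r^\theta)^n/\Gamma(n\theta+1-\zeta)$. By Stirling's formula the sum is at most $C\exp(CB^{1/\theta}r)$.

(3) For $u>0$ we have
\[
u^{1+\eps}-1-(1+\eps)(u-1)\le9(\sqrt u-1)^2(1\vee u)^\eps .
\]
Indeed, for $u\le4$ the inequality $u^\eps\le1+\eps(u-1)$ bounds the left side by $(u-1)^2\le9(\sqrt u-1)^2$. For $u\ge4$ the left side is at most $u^{1+\eps}\le4(\sqrt u-1)^2u^\eps$. Taking $u=f_1/f_2$ and integrating against $f_2$ gives \eqref{hel}. Inequality \eqref{tri} is a rearrangement of Jensen's inequality $\int f_1\log(f_2^{1+\eps}f_3^{-\eps}/f_1)\le R(f_2|f_3)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T}(1)}]
It suffices to prove the theorem for $t\le T$ with a constant $\beta$ depending on $T$. Put
\[
\mu_s:=P_{s\wedge t}^*\gamma,\quad \nu_s:=P_{s\wedge t}^*\tg,\quad D_s:=\|\mu_s-\nu_s\|_{k*},\quad \kappa:=\kappa_t(\gamma)+\kappa_t(\tg).
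\]
We use the same Lipschitz part $v_s:=b_s^{(1)}(\cdot,\mu_s)$ for both equations, and set
\[
h_s:=1_{\{s\le t\}}\big(b_s(\cdot,\mu_s)-v_s\big),\qquad \tilde h_s:=1_{\{s\le t\}}\big(b_s(\cdot,\nu_s)-v_s\big).
\]
By $(H_1)$ and $(H_2)$, $h$ satisfies $(C_{K\kappa_t(\gamma)})$, and $|\tilde h_s-h_s|\le KD_s\le K\kappa s^{-\eta}$ for $s\le t$. So $h$ and $\tilde h$ both satisfy $(C_{2K\kappa})$.

Conditioned on their initial values, the two processes solve \eqref{L} with $h$ and $\tilde h$ respectively. The required integrability holds because $\E\int_0^t|b_s|\dd s<\infty$ implies $\E\sup_{s\le t}|X_s|<\infty$ for a fixed starting point, while $|v_s(x)|\le K|x|$. Hence $\mu_r=\gamma P_r$ and $\nu_r=\tg\tilde P_r$ for $r\le t$.

Below, $\Lambda$ denotes any quantity of the form $C\e^{Ct\kappa^{1/\theta}}$. Let
\[
Z:=A^{\frac{q-1}q}\W_q(\gamma,\tg),\qquad I_r:=\int_0^r\frac{D_s\dd s}{\sqrt{r-s}},
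\]
and assume $Z<\infty$. Take $0\le f\in\mathscr B_b$ with $\|f\|_{\tL^k}\le1$, and put $g:=G_r^\lambda f$. Multiplying a difference of square roots by their sum, we obtain from \eqref{G}, \eqref{SX} and \eqref{SB} that
\[
|P_rf(x)-\tilde P_rf(y)|\le\Lambda r^{-\frac12}|x-y|\big(g(x)+g(y)\big)+\Lambda I_r\,g(y).
\]
We integrate this against an optimal coupling for $\W_q$ and apply H\"older's inequality. By Lemma \ref{EL}(1),
\[
\|g\|_{L^{q/(q-1)}(\gamma+\tg)}\le A^{\frac{q-1}q}\|g\|_{\tL^{pq/(q-1)}}\le CA^{\frac{q-1}q}r^{-\hat\eta},\qquad
\tg(g)\le\|\tg\|_{p*}\|g\|_{\tL^p}\le C\kappa r^{-\eta}.
\]
Splitting a general $f$ into positive and negative parts, we conclude that
\begin{equation}\label{GR}
D_r\le\Lambda Zr^{-\frac12-\hat\eta}+\Lambda\kappa r^{-\eta}I_r,\qquad r\le t .
\end{equation}
Since $r^{-\eta}(r-s)^{-1/2}\le(r-s)^{\theta-1}$, Lemma \ref{EL}(2) applies with $B=\Lambda\kappa$. The exponent $CB^{1/\theta}t$ is again bounded by a quantity of the form $\Lambda$. Therefore
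\begin{equation}\label{DI}
D_r\le\e^\Lambda Zr^{-\frac12-\hat\eta}\quad(r\le t),\qquad\text{and hence}\qquad I_t\le\e^\Lambda Zt^{-\hat\eta}.
\end{equation}
As $\e^\Lambda\le K_{t,\beta}$ for large $\beta$, this proves \eqref{T1}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T}(2)}]
Let $\rho_r^x$ and $\tilde\rho_r^x$ be the densities of $P_r(x,\cdot)$ and $\tilde P_r(x,\cdot)$. By Lebesgue's differentiation theorem, \eqref{SX}, \eqref{SB} and the two-sided bound in \eqref{G} hold a.e.\ for the densities. In particular,
\[
1\vee\frac{\rho_r^x}{\rho_r^y}(z)\vee\frac{\rho_r^y}{\tilde\rho_r^y}(z)\le\Lambda_r^2\,\e^{\lambda|y-\phi_r(z)|^2/r}.
\]
Take $\eps:=1/(4\lambda^2)$ and $\xi:=|x-y|^2/r$. Since $|y-\phi_r(z)|^2\le2|x-\phi_r(z)|^2+2|x-y|^2$,
\[
\int G_r^\lambda(x,z)\,\e^{\eps\lambda|y-\phi_r(z)|^2/r}\dd z\le C\e^\xi .
\]
We use this bound, and its case $x=y$, in \eqref{hel}. Together with \eqref{SX} and \eqref{SB} it gives
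\begin{equation}\label{RR}
R(\rho_r^x|\rho_r^y)\le\log\big(1+C\Lambda_r^3\xi\e^\xi\big)\le C\Lambda_r^3\frac{|x-y|^2}r,\qquad
R(\rho_t^y|\tilde\rho_t^y)\le\Lambda I_t^2 .
\end{equation}

The first estimate involves only $h$, which satisfies $(C_{K\kappa_t(\gamma)})$. So for $r=s_t(\gamma)$ it holds with $\Lambda_r\le C$. The Markov operator $P_{r,t}$ does not increase entropy, and therefore
\[
\Ent(\rho_t^x|\rho_t^y)\le\Ent(\rho_r^x|\rho_r^y)\le\frac{C|x-y|^2}{s_t(\gamma)} .
\]
Let $\pi$ be an optimal coupling for $\W_2(\gamma,\tg)$. Joint convexity of the entropy, \eqref{tri} and \eqref{RR} yield
\[
\Ent(\mu_t|\nu_t)\le\int\Ent(\rho_t^x|\tilde\rho_t^y)\,\pi(\mathrm dx,\mathrm dy)\le\frac{C\W_2(\gamma,\tg)^2}{s_t(\gamma)}+\Lambda I_t^2 .
\]
Now \eqref{T2} follows from \eqref{DI}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T}(3)}]
Let $k>d$. The drift $\bar h_s:=\sum_{i\ge2}b_s^{(i)}(\cdot,\mu_s)$ satisfies $(C_0)$. Apply \eqref{DH} to the pair $(\bar h,h)$ in place of $(h,\tilde h)$ and integrate against $\gamma$. By \eqref{G} for $\bar h$ and Lemma \ref{EL}(1) with $l=\infty$,
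\[
\|\mu_r\|_{k*}\le Cr^{-\frac d{2k}}+C\int_0^r(r-s)^{-\frac12-\frac d{2k}}\|\mu_s\|_{k*}\dd s,\qquad r\le t .
\]
Proposition \ref{P} and Lemma \ref{EL} are valid for any $\eta\in[0,\frac12)$ with $\theta=\frac12-\eta$, and we now use them with $\eta=\frac d{2k}$. Lemma \ref{EL}(2) gives $\|\mu_r\|_{k*}\le Cr^{-d/(2k)}$, and likewise for $\nu_r$. So $h$ and $\tilde h$ satisfy $(C_\kappa)$ with this $\eta$ and with $\kappa=C$. Also $\tg(g)\le\|g\|_\infty\le Cr^{-d/(2k)}$ in the derivation of \eqref{GR}. The two proofs above therefore apply with $\kappa$ and $\Lambda$ replaced by constants, and with $r=t$ in \eqref{RR}. The choice $q=1$ is admissible and gives \eqref{T3}, since $\W_1\le\W_2$ and $d/k<1$.

If $b^{(0)}=0$, then $h$ itself satisfies $(C_0)$, so we may take $r=t$ in \eqref{RR}. Moreover, \eqref{G} and Lemma \ref{EL}(1) give $\|\mu_s\|_{k*}\le C\|\gamma\|_{p*}s^{-\eta}$.
\end{proof}

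\section{Linear SDEs with several singular drifts}

We now prove Proposition \ref{P}. The substitution $w=\phi_r(z)$, whose Jacobian is bounded above and below, shows that $C^{-1}\le G_{s,t}^\lambda1\le C$ and that, for $f\ge0$,
\begin{equation}\label{conv}
G_{s,r}^{\lambda_1}G_{r,t}^{\lambda_2}f\le CG_{s,t}^{\lambda_3}f,\qquad\text{where }\ \lambda_3(t-s)=\lambda_1(r-s)+\lambda_2(t-r).
\end{equation}

We use the following result of \cite[Theorem 1.2 and the two remarks after it]{MPZ}. \emph{For $h=0$, \eqref{L} is weakly well-posed. Its transition operators $Q_{s,t}$ have densities $\rho^0_{s,t}(x,y)$ of class $C^2$ in $x$, and there are $c_0,\lambda_0\ge1$, depending only on $T,d,K,\alpha$, such that}
\begin{equation}\label{MPZ}
\rho_{s,t}^0\ge c_0^{-1}G_{s,t}^{1/\lambda_0},\qquad
|\nabla_x^j\rho_{s,t}^0|\le c_0(t-s)^{-\frac j2}G_{s,t}^{\lambda_0}\quad(j=0,1,2).
\end{equation}
The result is applied with diffusion coefficient $\sqrt a$. It is stated there in terms of $|\psi_t(\phi_s(x))-y|$, which is comparable to $|\phi_s(x)-\phi_t(y)|$.

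\subsection{Gaussian bounds and Duhamel's formula}

\begin{lem}\label{K}
For any $\lambda,\eps>0$ there is $c\ge1$, independent of $\kappa$, such that with $\omega:=c(1+\kappa^{1/\theta})$ and $\tau:=(r-s)\wedge(t-r)$,
\begin{equation}\label{kato}
\int_s^t\frac{\e^{-\omega\tau}}{\sqrt\tau}\int G_{s,r}^\lambda(x,z)|h_r(z)|G_{r,t}^{2\lambda}(z,y)\dd z\dd r\le\eps\,G_{s,t}^{2\lambda}(x,y).
\end{equation}
Moreover,
\begin{equation}\label{kato2}
\sup_{s,t,x}\int_s^t\tau^{-\frac12}G_{s,r}^\lambda|h_r|(x)\dd r<\infty,\qquad
\lim_{\delta\downarrow0}\ \sup_{t-s\le\delta,\ x}\int_s^tG_{s,r}^\lambda(|h_r|^2)(x)\dd r=0 .
\end{equation}
\end{lem}

\begin{proof}
Put $w=\phi_r(z)$ and $\chi(w):=\exp[-|w-\phi_s(x)|^2/(4\lambda T)]$, so that $G_{s,r}^\lambda(x,z)\le\chi(w)^2G_{s,r}^{2\lambda}(x,z)$. Let $N_i(r):=\|\chi\cdot(h_r^i\circ\psi_r)\|_{L^{p_i}}$. Covering $\R^d$ by a lattice of unit balls and using Minkowski's inequality, we get $\|N_i\|_{L^{q_i}(0,T)}\le C$. Completing the square gives
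\[
G_{s,r}^{2\lambda}(x,z)G_{r,t}^{2\lambda}(z,y)=G_{s,t}^{2\lambda}(x,y)\,\varsigma^{-\frac d2}\e^{-|w-w_r|^2/(2\lambda\varsigma)},\qquad
\varsigma:=\frac{(r-s)(t-r)}{t-s}\in\Big[\frac\tau2,\tau\Big],
\]
for a point $w_r$ independent of $z$. By H\"older's inequality and $r\ge\tau$, the inner integral in \eqref{kato} is at most
\[
CG_{s,t}^{2\lambda}(x,y)\Big(\kappa\tau^{-\eta}+\sum_i\tau^{-\frac d{2p_i}}N_i(r)\Big).
\]
Let $\theta_i:=\frac12-\frac d{2p_i}-\frac1{q_i}>0$. H\"older's inequality in $r$ bounds the left side of \eqref{kato} by $C(\kappa\omega^{-\theta}+\sum_i\omega^{-\theta_i})G_{s,t}^{2\lambda}(x,y)$. This proves \eqref{kato} for large $c$.

Integrating \eqref{kato} in $y$ gives the first claim in \eqref{kato2}. For the second, $r^{-2\eta}$ is integrable, and
\[
\int_s^tG_{s,r}^\lambda\big((h_r^i)^2\big)(x)\dd r\le C\int_s^t(r-s)^{-\frac d{p_i}}N_i(r)^2\dd r\le C(t-s)^{2\theta_i}.\qedhere
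\]
\end{proof}

\begin{lem}\label{ito}
Let $X$ solve \eqref{L} from $(0,x)$, and let $t$ satisfy $\int_0^t(t-s)^{-1/2}\,\E|h_s(X_s)|\dd s<\infty$. Then
\[
\E f(X_t)=Q_tf(x)+\int_0^t\E\langle h_s,\nabla Q_{s,t}f\rangle(X_s)\dd s,\qquad f\in\mathscr B_b .
\]
\end{lem}

\begin{proof}
Let $u_s:=Q_{s,t}f$, $L_s:=\frac12\mathrm{tr}(a_s\nabla^2)+v_s\cdot\nabla$ and $t'<t$. By \eqref{MPZ}, $(u_s)_{s\le t'}$ is bounded in $C_b^2$. Since $u_s-u_{s'}=\int_s^{s'}Q_{s,r}L_ru_{s'}\dd r$, the function $u$ is locally Lipschitz in time. Thus the It\^o-Krylov formula \cite[Section 2.10]{Kr} applies to $u$ along the diffusion with $h=0$. Along that diffusion $u$ is a martingale, and $\rho^0>0$, so $(\partial_s+L_s)u=0$ a.e.

Let $u^\delta$ be the spatial mollification of $u$ at scale $\delta\le1$. As $a$ is H\"older and $v$ is Lipschitz, $|(\partial_s+L_s)u^\delta|=O(\delta^\alpha)$ uniformly in $x$ and a.e.\ $s\le t'$. Apply It\^o's formula to $u_s^\delta(X_s)$ on $[0,t']$, take expectations, and let $\delta\to0$ and then $t'\to t$. This proves the claim for bounded Lipschitz $f$. A monotone class argument extends it to $\mathscr B_b$.
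\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{P}(1) and of the opening assertions}]
(a) \emph{Upper bounds.} Define
\[
\rho_{s,t}^{n+1}(x,y):=\int_s^t\!\!\int\rho_{s,r}^0(x,z)\big\langle h_r(z),\nabla_z\rho_{r,t}^n(z,y)\big\rangle\dd z\dd r .
\]
Apply Lemma \ref{K} with $\lambda=\lambda_0$. Since $\e^{\omega(t-r)}\le\e^{\omega(t-s)}\e^{-\omega\tau}$ and $(r-s)(t-r)\ge\tau(t-s)/2$, induction gives
\[
|\rho_{s,t}^n|\vee\sqrt{t-s}\,|\nabla_x\rho_{s,t}^n|\le c_0(2c_0\eps)^n\e^{\omega(t-s)}G_{s,t}^{2\lambda_0}.
\]
Differentiation under the integral is justified because, by the proof of Lemma \ref{K}, the times $r$ near $s$ contribute uniformly little. Fix $\eps$ so small that
\begin{equation}\label{small}
\e c_0\sum_{n\ge1}(2c_0\eps)^n\le c_1:=\tfrac12c_0^{-1}\e^{-9\lambda_0}.
\end{equation}
Then the kernel $\rho:=\sum_{n\ge0}\rho^n$ obeys the two upper bounds in \eqref{G}. For $f\in\mathscr B_b$, the function $u_s:=\int\rho_{s,t}(\cdot,y)f(y)\dd y$ satisfies
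\begin{equation}\label{mild}
u_s=Q_{s,t}f+\int_s^tQ_{s,r}F_r\dd r,\qquad F_r:=\langle h_r,\nabla u_r\rangle .
\end{equation}

(b) \emph{Identification and Duhamel's formula.} By \eqref{kato2} and Khasminskii's lemma, $\int_s^T|h_r|^2\dd r$ has exponential moments of all orders along the diffusion with $h=0$. So Girsanov's theorem provides a Markov family of solutions of \eqref{L}.

Let $\tilde X$ be any solution from $(0,x)$ with $\tilde h$ in place of $h$, and suppose that
\begin{equation}\label{good}
\int_0^t(t-s)^{-\frac12}\,\E\big[(|h_s|+|\tilde h_s|)(\tilde X_s)\big]\dd s<\infty .
\end{equation}
By Fubini's theorem, \eqref{good} then also holds with a.e.\ $r<t$ in place of $t$. Apply Lemma \ref{ito} to $f$ at time $t$ and to $F_r$ at time $r$. Integrate the latter identity over $r$, add the two, and use \eqref{mild}. The result is
\begin{equation}\label{id}
\E f(\tilde X_t)+\int_0^t\E\langle h_r,\nabla u_r\rangle(\tilde X_r)\dd r=u_0(x)+\int_0^t\E\langle\tilde h_s,\nabla u_s\rangle(\tilde X_s)\dd s .
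\end{equation}
Here $F_r$ is first truncated. Since $|F_r|=O((t-r)^{-1/2}|h_r|)$, \eqref{kato2} gives
\[
\sup_{x'}\int_s^t\!\!\int|\nabla^j\rho_{s,r}^0(x',z)|\,|F_r(z)|\dd z\dd r=O\big((t-s)^{-j/2}\big),\qquad j=0,1 .
\]
With \eqref{good}, this justifies both the exchange of integrals and the removal of the truncation.

First take $\tilde h=h$. Then \eqref{good} holds for a.e.\ $t$, by the definition of a solution and Fubini's theorem. For these $t$, \eqref{id} says that $\tilde X_t$ has density $\rho_{0,t}(x,\cdot)$. By (a) and \eqref{kato2}, \eqref{good} therefore holds for every $t$, and so does this conclusion. The same argument works from any initial time. Thus $P_{s,t}$ has kernel $\rho_{s,t}$ whichever solution is used, and the Markov property gives $P_{s,r}P_{r,t}=P_{s,t}$. For general $\tilde h$, \eqref{good} follows from \eqref{kato2} and the upper bound for $\tilde P$, and \eqref{id} becomes \eqref{DH}.

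(c) \emph{Lower bound.} Let $\ell:=|\phi_s(x)-\phi_t(y)|$. By \eqref{MPZ} and \eqref{small},
\begin{equation}\label{near}
\rho_{s,t}(x,y)\ge c_1(t-s)^{-\frac d2}\qquad\text{if }\ t-s\le\omega^{-1}\ \text{ and }\ \ell\le3\sqrt{t-s}.
\end{equation}
In general, take $n:=\lceil\ell^2/(t-s)+\omega(t-s)\rceil$ and $\delta:=(t-s)/n\le\omega^{-1}$. Let $w_0,\dots,w_n$ be equally spaced from $\phi_s(x)$ to $\phi_t(y)$, so that $|w_{j+1}-w_j|\le\sqrt\delta$. In the $n$-step Chapman-Kolmogorov equation, restrict the $j$-th intermediate point to $\psi_{s+j\delta}(B(w_j,\sqrt\delta))$, a set of volume at least $C^{-1}\delta^{d/2}$. Then \eqref{near} applies to each factor, and $\rho_{s,t}(x,y)\ge C^{-n}(t-s)^{-d/2}$ for a.e.\ $y$. This is the lower bound in \eqref{G}.
\end{proof}

\subsection{Regularity of the square root}

The next lemma is the key estimate \eqref{key}. Its proof uses only \eqref{G} and the semigroup property. Note that \eqref{G} remains true when $c$ and $\lambda$ are enlarged, and that enlarging $c$ absorbs any fixed power of $\Lambda_t$.

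\begin{lem}\label{root}
With $\lambda$ and $\Lambda_t$ as in \eqref{G}, for $0\le f\in\mathscr B_b$ we have
\[
|\nabla P_{s,t}f|\le C\Lambda_t^C(t-s)^{-\frac12}\sqrt{P_{s,t}f\cdot G_{s,t}^{2\lambda}f}.
\]
\end{lem}

\begin{proof}
We may assume that $f$ is not a.e.\ zero. Fix $x$ and put
\[
u:=P_{s,t}f(x)>0,\quad t_j:=s+2^{-j}(t-s),\quad f_j:=P_{t_j,t}f,\quad U_j:=G_{s,t_j}^{2\lambda}f_j(x).
\]
Since $t_{j+1}$ is the midpoint of $[s,t_j]$, the upper bound in \eqref{G} and \eqref{conv} give
\[
U_{j+1}=G_{s,t_{j+1}}^{2\lambda}P_{t_{j+1},t_j}f_j(x)\le C\Lambda_tG_{s,t_j}^{3\lambda/2}f_j(x).
\]
The Gaussian on the right is narrower than the one defining $U_j$, so we can interpolate. With $\vartheta:=1/(6\lambda^2-3)\in(0,1)$, the kernels satisfy
\[
G^{3\lambda/2}=(G^{2\lambda})^{1-\vartheta}(G^{1/\lambda})^\vartheta .
\]
The lower bound in \eqref{G} gives $G_{s,t_j}^{1/\lambda}f_j(x)\le\Lambda_tP_{s,t_j}f_j(x)=\Lambda_tu$. By H\"older's inequality,
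\[
U_{j+1}\le C\Lambda_t\,U_j^{1-\vartheta}(\Lambda_tu)^\vartheta .
\]
Thus $V_j:=\Lambda_tU_j/u$, which is at least $1$ by \eqref{G}, satisfies $V_{j+1}\le C\Lambda_t^3V_j^{1-\vartheta}$. Choose $n$, depending only on $\lambda$, with $(1-\vartheta)^n\le\frac12$. Then $V_n\le(C\Lambda_t^3)^nV_0^{1/2}$, and hence $U_n\le(C\Lambda_t^3)^n\sqrt{uU_0}$. Finally, the gradient bound in \eqref{G} on $[s,t_n]$ gives
\[
|\nabla P_{s,t}f(x)|=|\nabla P_{s,t_n}f_n(x)|\le2^{n/2}\Lambda_t(t-s)^{-\frac12}U_n .
\]
Since $U_0=G_{s,t}^{2\lambda}f(x)$, the lemma follows.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{P}(2)}]
If $|x-y|>\sqrt t$, then \eqref{SX} follows from the upper bound in \eqref{G}. Otherwise $G_t^{2\lambda}(w,\cdot)\le\e\,G_t^{4\lambda}(x,\cdot)$ for $w$ on the segment $[x,y]$. By Lemma \ref{root},
\[
\big|\nabla\sqrt{P_tf}\big|(w)\le C\Lambda_t^Ct^{-\frac12}\sqrt{G_t^{4\lambda}f(x)} .
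\]
Integrating along the segment and enlarging $c$ and $\lambda$ gives \eqref{SX}.
\end{proof}

\subsection{Comparing two drifts}

\begin{proof}[\textbf{Proof of Proposition \ref{P}(3)}]
Again let $f$ not be a.e.\ zero. Fix $x$ and put $H(s):=\tilde P_sP_{s,t}f(x)>0$, so that $H(0)=P_tf(x)$ and $H(t)=\tilde P_tf(x)$. Formula \eqref{DH}, applied to $P_{s,t}f$ at time $s$, reads
\[
H(s)=H(0)+\int_0^s\tilde P_r\langle\tilde h_r-h_r,\nabla P_{r,t}f\rangle(x)\dd r,\qquad s\le t .
\]
By Lemma \ref{root} and the Cauchy-Schwarz inequality, for a.e.\ $s$,
\[
|H'(s)|\le\frac{C\Lambda_t^C\delta_s}{\sqrt{t-s}}\sqrt{H(s)\cdot\tilde P_sG_{s,t}^{2\lambda}f(x)} .
\]
By \eqref{G} and \eqref{conv}, $\tilde P_sG_{s,t}^{2\lambda}f\le C\Lambda_tG_t^{2\lambda}f$. Hence
\[
\Big|\frac{\mathrm d}{\mathrm ds}\sqrt{H(s)}\Big|\le\frac{C\Lambda_t^C\delta_s}{\sqrt{t-s}}\sqrt{G_t^{2\lambda}f(x)} .
\]
Integrating over $[0,t]$ and enlarging $c$ and $\lambda$ gives \eqref{SB}.
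\end{proof}

\end{document}
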